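# The good-λ inequality for nonlinear potentials: admissible measures and sharp exponential rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honzík and Jaye proved an exponential good-λ inequality between a nonlinear potential of order α and the fractional maximal function, for weak $A_\infty$ weights. We characterize all measures for which such an inequality holds, and we study the best exponential rate. For Lebesgue measure on $\mathbb R^n$ the best rate equals α if and only if α is an integer, and it equals $n$ when α is close to $n$. For integer α we also find the exact asymptotics, as $p\to\infty$, of the best constant in the Muckenhoupt–Wheeden inequality.

## 1. Introduction

Fix $0<\alpha<n$ and $0<q<\infty$, and put $s=n-\alpha$. Measures are nonnegative, Borel and locally finite. Balls are open. Define
$$\theta(x,r)=\frac{\mu(B(x,r))}{r^s},\qquad M\mu(x)=\sup_{r>0}\theta(x,r),\qquad W_R\mu(x)=\int_0^R\theta(x,r)^q\,\frac{dr}r .$$
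Write $W=W_\infty$ and $T\mu=(W\mu)^{1/q}$. Thus $W$ is a Wolff potential, and for $q=1$ it is the Riesz potential $s^{-1}\int|x-y|^{-s}d\mu(y)$.

We say that σ satisfies $(G_c)$ if there is a constant $C$ such that
$$\sigma\{T\mu>\tau\lambda,\ M\mu\le\varepsilon\lambda\}\le C\exp\Big(-c\,\frac{\tau^q-1}{\varepsilon^q}\Big)\,\sigma\{T\mu>\lambda\}\tag{$G_c$}$$
for all μ, all $\lambda,\varepsilon>0$ and all $\tau>1$.

### Known results

Muckenhoupt and Wheeden [MW] treated $q=1$ and $A_\infty$ weights, with a power of ε in place of the exponential.

Honzík and Jaye [HJ] treated all $q$ and all weak $A_\infty$ weights, that is, weights with $\sigma(E)\le C(|E|/|Q|)^\vartheta\sigma(2Q)$ for $E\subset Q$. They obtained the factor $Ce^{-c/\varepsilon^q}$ for some $\tau>1$ and some $c>0$, and showed that the power of ε is optimal. For an unweighted dyadic model with $\tau=2$ they obtained $2^{-\alpha(2^q-1)/\varepsilon^q}$, the dyadic counterpart of $c=\alpha$.

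Bidaut-Véron, Nguyen and Véron [BNV] extended the unweighted inequality to truncated potentials and logarithmically modified maximal functions. In the present setting their proof gives $c=\frac12\alpha\log 2$ at $\tau^q=3$.

Conditions of $A_\infty$ type defined by Hausdorff content were used by Sawyer and Wheeden [SW] and by Pérez and Wheeden [PW], as sufficient conditions for norm inequalities for linear potentials. Chen and Claros [CC], following Chen and Spector [CS], proved an exponential good-λ inequality for $q=1$ with respect to the Hausdorff content $\mathcal H^\beta_\infty$, $\beta>s$. They deduced the corresponding $L^p$ inequality with constant $O(p)$.

To my knowledge, neither the class of admissible measures nor the best rate $c$ has been determined before.

### New results

We say that σ satisfies $(N_\gamma)$ if there is $K\ge1$ with the following property. For every ball $B$ of radius $R$, every $0<\rho\le1$, and every union $F$ of at most $\rho^{-s}$ balls of radius $\rho R$,
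$$\sigma(F\cap B)\le K\rho^\gamma\sigma(2B).\tag{$N_\gamma$}$$
Lebesgue measure satisfies $(N_\alpha)$, and a weak $A_\infty$ weight satisfies $(N_{\alpha\vartheta})$. Singular measures are allowed: a measure that is Ahlfors $d$-regular at all scales, with $d>s$, satisfies $(N_{d-s})$.

**Theorem A (admissible measures).** Let σ be a measure and $0<p<\infty$. The following are equivalent.

(a) $(N_\gamma)$ holds for some $\gamma>0$.

(b) $(G_c)$ holds for some $c>0$.

(c) There are $\tau>1$, $\varepsilon>0$ and $\delta<1$ such that, for all μ and all $\lambda>0$,
$$\sigma\{T\mu>\tau\lambda,\ M\mu\le\varepsilon\lambda\}\le\delta\,\sigma\{T\mu>\lambda\}.$$

(d) $\int_B(W_R\mu)^{p/q}d\sigma\le C\int_{2B}(M\mu)^pd\sigma$ for all μ and all balls $B$, where $R$ is the radius of $B$.

These conditions imply
$$\|T\mu\|_{L^p(\sigma)}\le C\|M\mu\|_{L^p(\sigma)}\quad\text{for all }\mu.\tag{1}$$
If $\sigma(2B)\le D\sigma(B)$ for all balls and $2^{sp}>D$, they are equivalent to (1).

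In particular, the admissible class does not depend on $q$, and any single good-λ inequality with $\delta<1$ improves itself to an exponential one.

**Theorem B (rates).** There is $\omega=\omega(n,\alpha,q)$, with $\omega=1$ if α is an integer and $\omega>1$ otherwise, such that $(N_\gamma)$ implies $(G_{\omega\gamma})$. For $s<\beta\le n$, the content $\mathcal H^\beta_\infty$ satisfies $(G_{\omega(\beta-s)})$, and this rate is optimal when α is an integer.

**Theorem C (sharp rates).** Let $\kappa=\kappa(n,\alpha,q)$ be the supremum of those $c$ for which Lebesgue measure satisfies $(G_c)$.

(i) If α is an integer, then $\kappa=\alpha$.

(ii) If α is not an integer, then $\alpha<\kappa\le\lceil\alpha\rceil$, and $\kappa\to\alpha$ as $q\to0$.

(iii) There is $s_0=s_0(n,q)>0$ such that $\kappa=n$ whenever $n-s_0<\alpha<n$.

In cases (i) and (iii), $(G_\kappa)$ holds, and no larger rate is possible even for one fixed τ. In these cases the averages $|B|^{-1}\int_B\exp(c\,W_R\mu)\,dx$ are uniformly bounded, over all balls $B$ (of radius $R$) and all μ with $M\mu\le1$ on $B$, if and only if $c<\kappa$.

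**Theorem D (best constants).** Let α be an integer, and let $C_p$ be the best constant in (1) for Lebesgue measure. Then
$$C_p=(1+o(1))\Big(\frac p{q\alpha}\Big)^{1/q}\qquad(p\to\infty).$$

The number $\omega>1$ comes from a compactness argument and is not explicit. I do not determine κ for the non-integer α outside case (iii).

Besides standard covering and compactness facts, the proofs use one result.

**Marstrand's theorem** ([M]; [Mat, Theorem 14.10]). If $\lim_{r\to0}\mu(B(x,r))/r^s$ exists and is positive and finite on a set of positive μ-measure, then $s$ is an integer.

Our use of it is related in spirit to the work of Falconer and Springer [FS] on average densities in non-integer dimension.

## 2. Preliminaries

We often rescale a ball of radius $R$ to a unit ball. This replaces μ by $E\mapsto R^{-s}\mu(RE)$ and preserves the values of θ. Dividing μ by $\varepsilon\lambda$ shows that $(G_c)$ is equivalent to
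$$\sigma\{W\mu>a+t,\ M\mu\le1\}\le Ce^{-ct}\sigma\{W\mu>a\}\qquad(a,t>0).\tag{2}$$
Its local version, for all μ, all $t>0$ and all balls $B$ of radius $R$, is
$$\sigma\{x\in B:W_R\mu>t,\ M\mu\le1\}\le Ce^{-ct}\sigma(2B).\tag{$L_c$}$$

Suppose $(N_\gamma)$ holds and $F$ is a union of at most $A\rho^{-s}$ balls of radius $\rho R$, where $A\ge1$. Splitting these balls into groups gives
$$\sigma(F\cap B)\le3AK\rho^\gamma\sigma(2B).\tag{3}$$
Replacing $2B$ by $LB$, $L>2$, in $(N_\gamma)$ changes only $K$: cover $B$ by boundedly many balls of radius $R/L$ centred in $B$, and group in the same way. Since $|F|\le C\rho^\alpha R^n$ in $(N_\gamma)$, this proves the assertion above about weak $A_\infty$ weights.

*Remark.* Condition (a) is equivalent to a weak form of the content conditions of [SW, PW]: for some $\beta>s$ and $\vartheta>0$,
$$\sigma(E)\le C\big(\mathcal H^\beta_\infty(E)/R^\beta\big)^\vartheta\sigma(2B)\qquad(E\subset B).$$
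This clearly implies $(N_{(\beta-s)\vartheta})$. Conversely, take $R=1$ and $\beta=s+\gamma/2$. Suppose $E$ is covered by $N_j$ balls of radius $2^{-j}$, $j\ge0$, with $\sum N_j2^{-j\beta}=h\le1$. Then $N_j\le2^{j\beta}$, and $N_j=0$ unless $2^{-j\beta}\le h$. Summing (3) gives $\sigma(E)\le Ch^{\gamma/(2\beta)}\sigma(2B)$.

The first lemma is a form of the tail comparison in the proof of [HJ, Theorem 1.3].

**Lemma 1.** If $M\mu(x)\le1$, $|x-y|\le Ar$ and $0<r\le R\le\infty$, then
$$\int_r^R\theta(x,u)^q\frac{du}u\le\int_r^R\theta(y,u)^q\frac{du}u+(nq+2)A.$$

*Proof.* We may assume $R<\infty$. Put $h=Ar$. If $R\le r+h$, the left side is at most $A$. Otherwise, since $B(x,v)\subset B(y,v+h)$,
$$\int_r^R\theta(y,u)^q\frac{du}u\ge\int_r^{R-h}\theta(x,v)^q\Big(1+\frac hv\Big)^{-sq-1}\frac{dv}v\ge\int_r^{R-h}\theta(x,v)^q\frac{dv}v-(sq+1)A.$$
The remaining integral over $[R-h,R]$ is at most $A$. ∎

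**Lemma 2.** There is $C_0=C_0(n,q)$ with the following property. Let μ have compact support, and suppose that
$$\sigma\{x\in B:W_R\mu>t,\ M\mu\le1\}\le\delta\sigma(2B)$$
for all balls $B$. Then, for all $a>0$,
$$\sigma\{W\mu>a+t+C_0,\ M\mu\le1\}\le C_0\delta\,\sigma\{W\mu>a\}.$$
In particular, $(L_c)$ implies $(G_c)$.

*Proof.* The set $\Omega=\{W\mu>a\}$ is bounded and open. Take a Whitney cover of Ω by balls $B_i=B(x_i,R_i)$ with $R_i=\frac14\operatorname{dist}(x_i,\Omega^c)$ and $\sum\mathbf 1_{2B_i}\le C_n\mathbf 1_\Omega$. If $x\in B_i$ and $M\mu(x)\le1$, Lemma 1 with $A=5$ gives $W\mu(x)\le W_{R_i}\mu(x)+a+C_0$. Now sum the hypothesis over $i$.

Thus $(L_c)$ gives (2) for compactly supported μ, the range $t\le C_0$ being trivial. For general μ, apply this to $\mu|_{B(0,k)}$ and let $k\to\infty$. ∎

**Lemma 3.** There is $c_0=c_0(n,q)\in(0,1)$ such that, if $M\mu(x)\le1$ and $\theta(x,r)\le1-d$ with $0\le d\le1$, then
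$$\int_{r/2}^r\big(1-\theta(x,u)^q\big)\frac{du}u\ge c_0d^2.$$

*Proof.* For $re^{-d/(2n)}\le u\le r$ we have $\theta(x,u)\le(1-d)(r/u)^s\le e^{-d/2}$. So the integral is at least $\frac d{2n}(1-e^{-qd/2})$. ∎

## 3. Proof of Theorem B

Assume $(N_\gamma)$. By Lemma 2 it suffices to prove $(L_{\omega\gamma})$, and we may take $B$ to be a unit ball. Put $E=\{x\in B:M\mu(x)\le1\}$.

### 3.1. The rate γ

We claim that
$$\sigma\{x\in E:W_\rho\mu(x)>1\}\le C\rho^\gamma\sigma(2B)\qquad(0<\rho\le1).\tag{4}$$
Let $r_j=\rho e^{-j}$ and $h_j=e^{-s}(2(j+1)^2)^{-1/q}$. Since $W_\rho\mu(x)\le e^{sq}\sum_{j\ge0}\theta(x,r_j)^q$, the set in (4) is covered by the sets
$$Y_j=\{x\in E:\theta(x,r_j)\ge h_j\}.$$

Take a maximal $2r_j$-separated subset of $Y_j$. The balls of radius $r_j$ about its points are disjoint, and each has mass at least $h_jr_j^s$. They all lie in one ball of radius 3 centred in $E$, which has mass at most $3^s$. Hence $Y_j$ is covered by $Ch_j^{-1}r_j^{-s}$ balls of radius $r_j$. By (3), $\sigma(Y_j)\le Ch_j^{-1}r_j^\gamma\sigma(2B)$, and summation gives (4).

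On $E$ we have $W_1\mu\le W_\rho\mu+\log(1/\rho)$. Taking $\rho=e^{1-t}$ for $t\ge1$ proves $(L_\gamma)$.

### 3.2. The gain for non-integer α

**Lemma 4.** Suppose $s\notin\mathbb Z$. There is $\rho=\rho(n,s)\in(0,\frac12)$ such that, for every μ, the set
$$G=\{x\in B(0,1):M\mu(x)\le1,\ \theta(x,r)\ge1-\rho\text{ for all }r\in[\rho,1]\}$$
can be covered by at most $\frac14\rho^{-s}$ balls of radius ρ.

*Proof.* Otherwise there are $\rho_i\to0$ and measures $\mu_i$ whose sets $G_i$ have no such cover. A maximal $2\rho_i$-separated subset of $G_i$ then has at least $c_n\rho_i^{-s}$ points. So the $\rho_i$-neighbourhood of $G_i$ has $\mu_i$-measure at least $c_n/2$. Since $G_i\ne\emptyset$, we also have $\mu_i(B(0,R))\le(R+1)^s$.

Pass to a subsequence along which $\mu_i\to\mu$ vaguely and $\overline{G_i}\to G_\infty$ in the Hausdorff metric. Every closed neighbourhood of the compact set $G_\infty$ has μ-measure at least $c_n/2$. Thus $\mu(G_\infty)>0$.

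Let $x\in G_\infty$ and $0<r<1$, and choose $x_i\in G_i$ tending to $x$. For small $h>0$,
$$(r-h)^s\le\limsup_i\mu_i(B(x_i,r-h))\le\mu(B(x,r))\le\liminf_i\mu_i(B(x_i,r+h))\le(r+h)^s.$$
So $\mu(B(x,r))=r^s$, contradicting Marstrand's theorem. ∎

Fix this ρ and put $L=\log(1/\rho)$. Choose $D\ge1$ so that a unit ball is covered by at most $D\rho^{-s}$ balls of radius ρ. Define $\eta\in(0,1)$ by $(4D)^\eta=2$.

Call $j\ge0$ *bad* for $x\in E$ if $\theta(x,r)<1-\rho$ for some $r\in[\rho^{j+1},\rho^j]$. Let $Z_J$ be the set of $x\in E$ having at most $\eta J$ bad indices in $\{0,\dots,J-1\}$.

Consider the points of $Z_J$ with a prescribed set of $b\le\eta J$ bad indices. Cover them successively by balls of radii $\rho,\rho^2,\dots,\rho^J$. Use the trivial cover at bad indices and the rescaled Lemma 4 at the others. The final number of balls is at most
$$\rho^{-sJ}4^{-(J-b)}D^b\le2^{-J}\rho^{-sJ}.$$
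There are at most $2^J$ sets of bad indices. So $Z_J$ is covered by at most $\rho^{-sJ}$ balls of radius $\rho^J$. By $(N_\gamma)$, it lies in a set of σ-measure at most $K\rho^{\gamma J}\sigma(2B)$.

Now let $x\in E\setminus Z_J$. By Lemma 3, each bad index $j$ contributes at least $c_0\rho^2$ to the integral of $1-\theta^q$ over $[\rho^{j+2},\rho^j]$. These intervals have overlap at most two, so
$$\int_{\rho^J}^1\theta(x,r)^q\frac{dr}r\le(J+1)L-\tfrac12c_0\rho^2\eta J=L+\frac{JL}\omega,\qquad \omega:=\frac L{L-\frac12c_0\rho^2\eta}>1.$$
Together with (4) at radius $\rho^J$, this gives
$$\sigma\{x\in E:W_1\mu>1+L+JL/\omega\}\le Ce^{-\gamma JL}\sigma(2B)\qquad(J\ge1).$$
This proves $(L_{\omega\gamma})$.

### 3.3. Hausdorff content

We use the equivalent content defined by dyadic cubes. It satisfies $(N_{\beta-s})$. Sections 3.1 and 3.2 used only monotonicity and countable subadditivity of σ, so $(L_c)$ holds with $c=\omega(\beta-s)$.

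To prove (2), we may assume that $\Omega=\{W\mu>a\}$ has finite content. Then $|\Omega|<\infty$, and Ω is the union of its maximal dyadic cubes. Let $\{Q_i\}$ be a cover of Ω by disjoint dyadic cubes that meet Ω.

If a maximal cube $P$ of Ω lies in no $Q_i$, it is the union of the $Q_i$ it contains. Since $\beta\le n$, replacing these by $P$ does not increase $\sum\ell(Q_i)^\beta$. We may therefore assume that the parent of each $Q_i$ meets $\Omega^c$. Lemma 1 and $(L_c)$ then bound the left side of (2) by $Ce^{-ct}\sum\ell(Q_i)^\beta$. Take the infimum over covers.

Optimality for integer α is proved in Section 5.1. ∎

## 4. Proof of Theorem A

Theorem B gives (a)⇒(b), and (b)⇒(c) is immediate. We prove that (b) implies (d) and (1). We then show that each of (c), (d) and, in the doubling case, (1) implies the following condition, and that this condition implies (a).

**(H)** For every $\delta>0$ there is $N$ such that $\sigma\{x\in B:W_R\mu>N\}\le\delta\sigma(2B)$ for all balls $B$ and all μ with $M\mu\le1$ on $\mathbb R^n$.

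Given $B=B(z,R)$, put $\mu'=\mu|_{\frac32B}$ and $m=R^{-s}\mu(\frac32B)$. Directly from the definitions,
$$\begin{aligned}&W_R\mu\le(M\mu)^q+W\mu'&&\text{on }B,\\ &M\mu'\ge4^{-s}m&&\text{on }2B,\\ &W\mu'\le a_0:=(2^sm)^q/(sq)&&\text{outside }2B.\end{aligned}\tag{5}$$

### 4.1. Condition (b) implies (1) and (d)

Put $P=p/q$. For $h,A,a>0$, condition $(G_c)$ gives
$$\sigma\{W\mu>(1+h)a\}\le Ce^{-chA}\sigma\{W\mu>a\}+\sigma\{W\mu>a,\ (M\mu)^q>a/A\}.\tag{6}$$
We may assume $C\ge1$. Choose $A=(P+\sqrt P)/c$ and $h=\log(2C)/\sqrt P$, so that $(1+h)^PCe^{-chA}\le\frac12$.

Suppose μ has compact support and $M\mu\in L^p(\sigma)$. Outside a large ball, $W\mu$ is bounded by a multiple of $(M\mu)^q$. Hence $\int\min(W\mu,N)^Pd\sigma<\infty$ for each $N$. Integrate (6) against $Pa^{P-1}da$ over $(0,N)$, absorb the first term on the right, and let $N\to\infty$. This gives
$$\|T\mu\|_{L^p(\sigma)}^q\le2^{1/P}(1+h)A\,\|M\mu\|_{L^p(\sigma)}^q.\tag{7}$$
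Monotone convergence extends (7) to all μ, which proves (1).

For (d), repeat the argument with $\mu'$ and $\sigma|_{2B}$. For $a\ge a_0$ all the sets in (6) lie in $2B$. The levels $a<a_0$ contribute at most a constant times $a_0^P\sigma(2B)$. By the second line of (5), this is at most a constant times $\int_{2B}(M\mu)^pd\sigma$. The first line of (5) now gives (d).

### 4.2. Deriving (H)

Let $M\mu\le1$ everywhere, so that $m\le(3/2)^s$.

Under (c), fix $\lambda_0\ge1/\varepsilon$ with $\lambda_0^q\ge3^{sq}/(sq)$. Iteration and (5) give $\sigma\{T\mu'>\tau^j\lambda_0\}\le\delta^j\sigma(2B)$, and (H) follows.

Under (d), Chebyshev's inequality gives (H).

In the doubling case, $M\mu'(x)\le C(1+|x-z|/R)^{-s}$, so
$$\int(M\mu')^pd\sigma\le C\sum_{j\ge0}2^{-jsp}D^j\sigma(B)\le C\sigma(B).$$
Then (1), (5) and Chebyshev's inequality give (H).

### 4.3. Condition (H) implies (a)

Constants here may depend on the function $\delta\mapsto N$ in (H). For a half-open dyadic cube $P$, write $\Theta_\mu(P)=\mu(P)/\ell(P)^s$.

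**Step 1: exponential tails.** Use (H) with $\delta=1/(2C_0)$. For compactly supported μ with $M\mu\le1$, Lemma 2 gives
$$\sigma\{W\mu>a+N+C_0\}\le\tfrac12\sigma\{W\mu>a\}.$$
If μ is also concentrated on a dyadic cube $Q$, then $W\mu\le C$ outside $3Q$. Iterating as in [HJ, Section 3], we get $\sigma\{x\in Q:W\mu>t\}\le Ce^{-ct}\sigma(3Q)$.

Put $S\mu=\sum_{P\subset Q}\Theta_\mu(P)^q\mathbf 1_P$, the sum being over dyadic cubes. Then $S\mu\le CW\mu$. For μ concentrated on $Q$ we also have $M\mu\le C\sup_{P\subset Q}\Theta_\mu(P)$. Hence, for such μ,
$$\sup_{P\subset Q}\Theta_\mu(P)\le1\quad\Longrightarrow\quad\sigma\{x\in Q:S\mu>t\}\le Ce^{-ct}\sigma(3Q).\tag{8}$$

In the next two steps we apply (8) to measures built from σ. We assume $\sigma(3Q)>0$ and normalize so that $\ell(Q)=\sigma(3Q)=1$.

**Step 2: the density of σ is rarely large.** Let $\Theta^*(x)=\sup_{x\in P\subset Q}\Theta_\sigma(P)$ and $b=2^s$. For $k\ge1$, let $\mathcal F_k$ be the family of maximal dyadic cubes $P\subset Q$ with $\Theta_\sigma(P)>b^k$. These cubes satisfy $b^k<\Theta_\sigma(P)\le b^{k+1}$, so no cube belongs to two families. Define
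$$d\mu=\sum_{k\ge1}\sum_{P\in\mathcal F_k}\ell(P)^{s-n}\mathbf 1_P\,dx.$$

Let $P'\subset Q$ be dyadic. The cubes $P\supset P'$ contribute at most $\ell(P')^s/(1-2^{-\alpha})$ to $\mu(P')$. The cubes of $\mathcal F_k$ strictly inside $P'$ contribute at most $b^{-k}\sigma(P')$, and by maximality they exist only if $b^k\ge\Theta_\sigma(P')$. Summing over these $k$ gives $\Theta_\mu(P')\le C$.

On the other hand, $\Theta_\mu(P)\ge1$ for every selected cube $P$. Thus $S\mu\ge k$ on $\{\Theta^*>b^k\}$. Applying (8) to $\mu/C$ gives $\sigma\{x\in Q:\Theta^*>b^k\}\le Ce^{-ck}$. Hence there is $\eta\in(0,q]$, independent of $Q$, such that
$$\int_Q(\Theta^*)^{2\eta}d\sigma\le C.\tag{9}$$

**Step 3: the density of σ is usually small.** For $u\ge1$, let $G=\{x\in Q:\Theta^*\le u\}$ and $\nu=\sigma|_G$. Then $\Theta_\nu\le u$, so (8) gives $\int_QS\nu\,d\sigma\le Cu^q$.

Let $P_j(x)$ be the dyadic cube of side $2^{-j}$ containing $x$. In any one generation, the cubes $P\subset Q$ with $\nu(P)<\frac12\sigma(P)$ have total σ-measure at most $2\sigma(Q\setminus G)\le Cu^{-2\eta}$. By (9) and Cauchy–Schwarz, they contribute at most $Cu^{-\eta}$ to $\int_Q\Theta_\sigma(P_j(x))^\eta d\sigma$. On the other cubes $\Theta_\sigma\le2\Theta_\nu$. Hölder's inequality therefore gives
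$$\frac1L\sum_{j=1}^L\int_Q\Theta_\sigma(P_j(x))^\eta\,d\sigma\le Cu^{-\eta}+C(u^q/L)^{\eta/q}.$$
Choose $u$, and then the integer $L$, so that the right side is at most $\frac12 3^{-n(1+\eta)}$.

Put $\mathcal E(P)=\sigma(P)^{1+\eta}\ell(P)^{-s\eta}$. Undo the normalization and apply Hölder's inequality to the $3^n$ cubes forming $3Q$. For every dyadic cube $Q$ we obtain
$$\frac1L\sum_{j=1}^L\ \sum_{\substack{P\subset Q\\ \ell(P)=2^{-j}\ell(Q)}}\mathcal E(P)\le\frac1{2\cdot3^n}\sum_{\substack{Q'\subset3Q\\ \ell(Q')=\ell(Q)}}\mathcal E(Q').\tag{10}$$
This is trivially true when $\sigma(3Q)=0$.

**Step 4: iteration.** Fix a dyadic cube $Q_0$, rescaled to have side 1. Let $U_k=(1+2^{2-k})Q_0$. Let $E_k$ be the sum of $\mathcal E(P)$ over the dyadic cubes $P\subset U_k$ of side $2^{-k}$.

The set $U_{k+1}$ is a union of dyadic cubes $Q$ of side $2^{-k}$, and each of them satisfies $3Q\subset U_k$. Summing (10) over these cubes gives
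$$\frac1L\sum_{j=1}^LE_{k+j}\le\frac12E_k.$$
So for each $k$ there is $j\in\{1,\dots,L\}$ with $E_{k+j}\le E_k/2$. Also $E_{k+1}\le2^{s\eta}E_k$. It follows that $E_k\le C2^{-k/L}\sigma(5Q_0)^{1+\eta}$.

If $F\subset Q_0$ is a union of at most $A2^{ks}$ dyadic cubes of side $2^{-k}$, Hölder's inequality gives $\sigma(F)^{1+\eta}\le A^\eta E_k$. Thus
$$\sigma(F)\le C_A2^{-k\gamma}\sigma(5Q_0),\qquad\gamma=\frac1{L(1+\eta)}.$$
Finally, cover a ball $B$ by boundedly many dyadic cubes $Q_0$ of comparable size with $5Q_0\subset2B$, and choose $k$ with $2^{-k}\approx\rho$. This proves $(N_\gamma)$. ∎

## 5. Proof of Theorem C

Theorem B shows that Lebesgue measure satisfies $(L_{\omega\alpha})$ and $(G_{\omega\alpha})$. This gives the lower bounds in (i) and (ii).

### 5.1. Upper bounds

Suppose μ has compact support, $M\mu\le1$ everywhere, and $|\{W\mu>t\}|\gtrsim e^{-bt}$ for large $t$. Suppose also that $(G_c)$ holds for one fixed τ and all $\varepsilon<1$. Iterating it with $\varepsilon=1/\lambda$ along $t_j=2\tau^{qj}$ gives
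$$|\{W\mu>t_j\}|\le C^je^{-c(t_j-2)}|\{W\mu>2\}|.$$
Since $j=o(t_j)$, we must have $c\le b$. We give two such measures.

First let $m=\lceil\alpha\rceil$, and write $x=(x',x'')\in\mathbb R^{n-m}\times\mathbb R^m$. If $\alpha=m$, let $\mu_0$ be a multiple of Lebesgue measure on the plane $\{x''=0\}$. If $\alpha<m$, let it be a multiple of $|x''|^{-\alpha}dx$. Normalize so that $\mu_0(B(0,r))=r^s$.

On each slice $\{x'=\text{const}\}$, a ball of given radius has the largest mass when it is centred at $x''=0$. Hence $M\mu_0\le1$. Put $\mu=\mu_0|_{B(0,3)}$. If $|x'|<\frac12$ and $|x''|<\rho<\frac12$, Lemma 1, applied to the points $(x',0)$ and $x$, gives $W_1\mu(x)\ge\log(1/\rho)-C$. Thus
$$|\{x\in B(0,1):W_1\mu>t\}|\gtrsim e^{-mt},\tag{11}$$
and $\kappa\le\lceil\alpha\rceil$.

For integer α, normalized Lebesgue measure on this tube gives a ball of radius $r$ mass at most $C\min(r^s,r^n\rho^{-\alpha})\le C\rho^{s-\beta}r^\beta$. So the tube has $\mathcal H^\beta_\infty$-content $\gtrsim\rho^{\beta-s}$. The same iteration then proves the optimality claim in Theorem B.

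Second, let Γ be a self-similar Cantor set of dimension $s$, and let μ be its natural measure, normalized so that $M\mu\le1$. There is $A=A(n,\alpha)$ such that $\theta(x,r)\ge1/A$ for $x\in\Gamma$ and $r\le1$. The ρ-neighbourhood of Γ has volume $\gtrsim\rho^\alpha$. On it, Lemma 1 gives $W\mu\ge A^{-q}\log(1/\rho)-C$. Hence $\kappa\le\alpha A^q$, which tends to α as $q\to0$.

This proves (i) and (ii).

### 5.2. The rate $n$ for small $s$

We prove $(L_n)$ for Lebesgue measure. The idea is that, for small $s$, points of high density cluster around a single point $x_0$, and any mass concentrated elsewhere lowers the density at $x_0$.

Assume $7^s\le7/6$; in particular $s<\frac12$. In this subsection $C$ and $c$ depend only on $n$ and $q$, while $C_s$ may also depend on $s$. Define
$$f(t)=\sup_{\mu(\mathbb R^n)\le1}|\{M\mu\le1,\ W_1\mu>t\}|,\qquad\Lambda=\sup_{1\le t\le N}e^{nt}f(t).$$
The function $(W_1\mu)^{1/q}$ is bounded by a multiple of the Hardy–Littlewood maximal function of μ. So $f(1)<\infty$ and $\Lambda<\infty$. We shall bound Λ independently of $N$.

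**Step 1: a gain from missing mass.** There is $b=b(q)>0$ such that the following holds with $\xi=nb/s$. If $\nu(\mathbb R^n)\le aR^s$ with $a\le\frac78$, and $1+\frac1{sq}\le t\le N$, then
$$|\{M\nu\le1,\ W_R\nu>t\}|\le\Lambda R^ne^{-nt}a^\xi.\tag{12}$$
Indeed, we may assume $a>0$. Put $R'=a^{1/s}R$. The total mass is at most $(R')^s$, so $W_R\nu-W_{R'}\nu\le(1-a^q)/(sq)$. Rescaling by $R'$ bounds the left side of (12) by
$$\Lambda R^ne^{-nt}h(a)^{n/s},\qquad h(a)=a\,e^{(1-a^q)/q}.$$
The function $h$ is strictly increasing on $(0,1]$, with $h(1)=1$ and $h(a)\le e^{1/q}a$. Hence $h(a)\le a^b$ on $(0,\frac78]$ for some $b>0$. This proves (12).

**Step 2: decomposition.** Put $t_*=C_*+1/(sq)$, where $C_*=C_*(n,q)$ is large. For $1\le t\le t_*+1$ we have $e^{nt}f(t)\le C_s$. So fix $t_*+1<t\le N$ and a measure μ of mass at most 1. Set $r_j=e^{-j}$ and
$$X=\{M\mu\le1,\ W_1\mu>t\},$$
$$H_j=\{y\in X:\theta(y,r_i)>\tfrac34\text{ for }0\le i<j\},\qquad X_j=H_j\setminus H_{j+1}.$$

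We claim that
$$\operatorname{diam}H_j\le2r_{j-1}<6r_j\qquad(j\ge1).\tag{13}$$
For $j=1$, two balls of mass greater than $\frac34$ must meet. Suppose (13) holds for $j$, and let $y,y'\in H_{j+1}$. The balls $B(y,r_j)$ and $B(y',r_j)$ each have mass greater than $\frac34r_j^s$. Both lie in $B(y,7r_j)$, which has mass at most $\frac76r_j^s$. So they meet, and (13) follows.

To estimate $X_0$, take a maximal $\frac12$-separated subset $\{y_i\}$ of it, and put $a_i=2^s\mu(B(y_i,1))$. Then $a_i\le\frac78$ and $\sum a_i\le C$. On $X_0\cap B(y_i,\frac12)$ we have $W_{1/2}(\mu|_{B(y_i,1)})>t-1$. We may assume $\xi\ge8$. Then (12) gives
$$|X_0|\le C(7/8)^{\xi-1}\Lambda e^{-nt}.\tag{14}$$

If $H_1=\emptyset$, then $X=X_0$. Otherwise let $J$ be the largest integer in $[1,t-t_*]$ with $H_J\ne\emptyset$, and choose $x_0\in H_J$. Then
$$X=X_0\cup\dots\cup X_J\cup H_{J+1}.$$
Either $H_{J+1}$ is empty or $J+1>t-t_*$. In both cases (13) gives
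$$|H_{J+1}|\le C_se^{-nt}.\tag{15}$$

Let $1\le j\le J$. By (13), $X_j\subset B(x_0,6r_j)$. By Lemma 1, on $X_j$ we have
$$W_{r_j}\mu>t_j:=t-\int_{r_j}^1\theta(x_0,r)^q\frac{dr}r-6(nq+2).$$
Note that $t_*-C\le t_j\le t$. For $C_*$ large, every level at which we use (12) is therefore admissible. Define
$$d_j=\sup\{1-\theta(x_0,r):r_j/4\le r\le6r_j\}\in[0,1].$$

**Step 3: the size of $X_j$.** We show that
$$|X_j|\le\zeta(s)\,d_j^2\,\Lambda\,r_j^ne^{-nt_j},\tag{16}$$
where $\zeta(s)$ depends only on $n,q,s$ and tends to 0 as $s\to0$.

Rescale so that $r_j=1$, and write $d=d_j$. First we check that
$$\mu(B(y,u))\le8(u+d)\qquad(y\in X_j,\ 0<u\le1).\tag{17}$$
Since $\mu(B(y,1))\le\frac34$, this is trivial for $u>\frac14$. Put $D=|y-x_0|$. If $D\le\frac12$, then $\theta(x_0,\frac12)\le\frac34 2^s\le\frac78$. So $d\ge\frac18$, and (17) is again trivial. In the remaining case $D-u\in[\frac14,6]$, and $B(y,u)$ lies in $B(x_0,D+u)\setminus B(x_0,D-u)$. Its mass is therefore at most
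$$(D+u)^s-(1-d)(D-u)^s\le4u+\tfrac76d.$$

Let $d_*=24^{-4}$. Suppose first that $0<d\le d_*$. Cover $X_j$ by $Cd^{-n}$ balls $B(y_i,d)$ with $y_i\in X_j$. By (17),
$$\mu(B(y_i,2d))\le24d\le d^{1/4}d^s.$$
Also by (17), $\theta(y,u)\le16u^{1/2}$ for $y\in X_j$ and $d\le u\le1$. Hence $W_d(\mu|_{B(y_i,2d)})>t_j-C$ on $X_j\cap B(y_i,d)$. Apply (12) with $R=d$ and $a=d^{1/4}$, and sum over $i$:
$$|X_j|\le C\Lambda e^{-nt_j}d^{\xi/4}\le Cd_*^{\xi/4-2}\,d^2\Lambda e^{-nt_j}.$$
If $d_j=0$, this argument applies with every $d\in(0,d_*]$, so $|X_j|=0$.

If $d>d_*$, cover $X_j$ by $C$ balls $B(y_i,\frac12)$ with $y_i\in X_j$, and argue as for (14). This gives
$$|X_j|\le C(7/8)^\xi\Lambda e^{-nt_j}\le Cd_*^{-2}(7/8)^\xi\,d^2\Lambda e^{-nt_j}.$$
Since $\xi\to\infty$ as $s\to0$, (16) follows.

**Step 4: summation.** By Lemma 3, $d_i^2\le C\int_{r_i/8}^{6r_i}(1-\theta(x_0,r)^q)\,dr/r$. These intervals have bounded overlap, so
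$$D_j:=\sum_{i=1}^jd_i^2\le C+C\int_{r_j}^1\big(1-\theta(x_0,r)^q\big)\frac{dr}r.$$
By the definition of $t_j$, this gives $r_j^ne^{-nt_j}\le Ce^{-nt}e^{-cD_j}$. Moreover,
$$\sum_jd_j^2e^{-cD_j}\le\int_0^\infty e^{-cv}\,dv=\frac1c.$$
Adding (14), (15) and (16), we obtain
$$e^{nt}|X|\le C_s+C\big((7/8)^{\xi-1}+\zeta(s)\big)\Lambda.$$
For $s<s_0(n,q)$ the coefficient of Λ is at most $\frac12$. Thus $\Lambda\le2C_s$ for every $N$, and $f(t)\le2C_se^{-nt}$ for all $t\ge1$.

Now let μ be arbitrary, and let $B$ be a unit ball containing a point where $M\mu\le1$. The measure $\nu=\mu|_{2B}$ has mass at most $3^s$, and $W_1\mu\le W_3\nu$ on $B$. Rescaling by 3 proves $(L_n)$, and Lemma 2 gives $(G_n)$. With Section 5.1, this proves (iii).

In cases (i) and (iii), the exponential averages are bounded for $c<\kappa$ by $(L_\kappa)$. They can be infinite for $c\ge\kappa$ by (11). ∎

## 6. Proof of Theorem D

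Inequality (7) with $c=\alpha$ gives $\limsup_{p\to\infty}C_p^q/p\le1/(q\alpha)$. For the lower bound we use a nearly flat Cantor construction. Recall that $s$ is now an integer.

Fix integers $N,J\ge2$ and put $g=N/(N-1)$. For large $p$, let $b$ be the largest multiple of $N$ with $b^\alpha\le g^p$. Then $b^{\alpha/p}\to g$.

Let $K_0=[0,1]^s\times\{0\}\subset\mathbb R^s\times\mathbb R^\alpha$. To form $K_{j+1}$, divide each cube of $K_j$ into $b^s$ equal subcubes, and discard those whose first index is divisible by $N$. Let $v$ be the volume of the unit ball of $\mathbb R^s$. Let μ be $g^J/v$ times $s$-dimensional Lebesgue measure on $K_J$. For $j\le J$, each cube of $K_j$ has mass $g^jb^{-js}/v$.

*The maximal function.* We have $M\mu\le g^J$ everywhere. If $0\le j<J$ and $r\ge b^{-j}$, counting the cubes of $K_{j+1}$ that meet $B(x,r)$ gives, for large $b$,
$$\theta(x,r)\le g^{j+1}(1+\sqrt s/b)^s\le g^{j+2}.$$
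Put $d(x)=\operatorname{dist}(x,K_0)$. Then $M\mu\le g^{j+2}$ where $d\ge b^{-j}$, and $M\mu\le d^{-s}/v$ everywhere. Since $|\{d<b^{1-j}\}|\le Cb^{-(j-1)\alpha}$ for $j\ge1$, we get for large $p$
$$\int(M\mu)^pdx\le C\sum_{j=1}^Jg^{(j+2)p}b^{-(j-1)\alpha}.$$
Hence $\limsup_{p\to\infty}\|M\mu\|_p\le g^3$.

*The potential.* Let $Y$ be the set of $x=(x',x'')$ with the following properties: $|x''|<b^{-J}$, $(x',0)\in K_J$, and for each $j<J$ the point $x'$ is at distance at least $b^{-j}/4$ from the boundary of its cube in $K_j$. For large $b$, these conditions retain at least a fixed proportion of the subcubes at each stage. So $|Y|\ge c\,b^{-J\alpha}$, with $c>0$ independent of $p$.

Each cube of $K_j$, $j<J$, is tiled by blocks of side $Nb^{-j-1}$ on which μ has average density $g^j/v$. Let $x\in Y$ and $Lb^{-j-1}\le r\le b^{-j}/4$, where $L=L(N,s)$ is large. Counting the blocks inside $B(x,r)$ gives
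$$\theta(x,r)\ge g^j\Big(1-\frac{1+N\sqrt s}L\Big)^s\ge g^{j-1}.$$
Therefore, on $Y$,
$$W\mu\ge\big(\log b-\log(4L)\big)\sum_{j=0}^{J-1}g^{q(j-1)}.$$

We have $\log b\sim p(\log g)/\alpha$ and $\liminf_{p\to\infty}|Y|^{q/p}\ge g^{-qJ}$. Combining the two estimates,
$$\liminf_{p\to\infty}\frac{C_p^q}p\ge\frac{\log g}{\alpha(g^q-1)}\,g^{-4q}\,(1-g^{-qJ}).$$
Let $J\to\infty$ and then $N\to\infty$. The right side tends to $1/(q\alpha)$. ∎
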